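# Self-confined clusters of the nonlinear run-and-tumble equation: existence and stability in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the run-and-tumble equation with sign response on $\mathbb R^d$, $d\ge2$, when the bacteria produce their own chemoattractant. For isotropic tumbling we construct a stationary cluster for every bias, every degradation rate and every isotropic velocity law with finite mean speed. This solves a problem left open by Mischler and Weng. For bounded velocities, small bias and a sufficiently long chemical range, we prove that the cluster is exponentially stable modulo translations, with no symmetry assumption on the perturbation. The stability theorem allows any angular tumbling kernel and is uniform in the diffusion limit.

## 1. Introduction

Let $d\ge2$, and let $dv$ be a rotation-invariant probability measure on $\mathbb R^d\setminus\{0\}$. Write $\Pi f=\langle f\rangle=\int f\,dv$. We consider

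$$
\partial_tf+v\cdot\nabla_xf=(K-1)\big[(1-\chi b)f\big],\qquad b=\operatorname{sgn}(v\cdot\nabla S),\qquad -\Delta S+\alpha S=\langle f\rangle, \tag{1.1}
$$

with $\chi\in(0,1)$ and $\alpha\ge0$. The last equation means $\nabla S=\nabla G_{\sqrt\alpha}*\langle f\rangle$, where $G_k$ is the fundamental solution of $-\Delta+k^2$. The tumbling operator $K$ is of one of two types.

* **Isotropic:** $K=\Pi$.
* **Angular:** $dv$ is uniform on $\mathbb S^{d-1}$ and $Kf(v)=\int\kappa(v\cdot v')f(v')\,dv'$, where $\kappa\ge0$ is any measurable function with $K1=1$.

If $S$ is radial with $\partial_rS<0$, then $b$ equals
$$b_*=-\operatorname{sgn}(x\cdot v).$$
We call the linear equation with $b=b_*$ the *frozen equation*.

### Previous results

For a prescribed signal, convergence to equilibrium was proved by Calvez, Raoul and Schmeiser [4] for $d=1$, and by Mischler and Weng [11] in all dimensions. Evans and Yoldaş treated general signals and responses [7], then angular kernels for $d=2$ and Maxwellian velocities [8]. Bouin, Evans and Ziviani [1] obtained stretched-exponential tails and rates for unbounded velocities. The paper [7] also treats a small nonlinear perturbation of a prescribed confining signal, and names the fully nonlinear model as its motivation.

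For (1.1) itself, the theory has been one-dimensional. Calvez [2] constructed stationary clusters and travelling waves. Calvez and Hoffmann [5] proved stability for the macroscopic limit. Calvez, Favre and Hoffmann [3] treated stability for the two-velocity kinetic model.

In higher dimensions, Mischler and Weng [11, §1.2] left open whether the steady state of the frozen equation generates a decreasing $S$, and therefore solves (1.1). For $\alpha=0$ this follows from Newton's theorem. To my knowledge, for $d\ge2$ existence was open for $\alpha>0$, and stability under non-radial perturbations was open for every $\alpha$.

### New results

**Theorem 1 (existence).** *Let $d\ge2$, $\chi\in(0,1)$, $K=\Pi$ and $\langle|v|\rangle<\infty$. The frozen equation has a unique stationary probability density $F$, and $\langle F\rangle$ is a strictly decreasing function of $|x|$. For every $\alpha\ge0$, all translates and positive multiples of $F$ are stationary solutions of (1.1).*

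This covers the sphere, the ball of [7, 11], and the unbounded velocity laws of [1, 8]. The shape of the cluster depends neither on its mass nor on $\alpha$.

For stability, put $\varepsilon=\chi$ and $\alpha=\varepsilon^2k^2$, and take $\varepsilon^2t$ and $\varepsilon x$ as new variables. Equation (1.1) becomes

$$
\partial_tf+\varepsilon^{-1}v\cdot\nabla f=\varepsilon^{-2}(K-1)\big[(1-\varepsilon b)f\big],\qquad b=\operatorname{sgn}\big(v\cdot\nabla G_k*\langle f\rangle\big). \tag{1.2}
$$

By symmetry, $Kv=(1-\nu)v$ for some $\nu>0$. Set

$$
D=\frac{\langle v_1^2\rangle}{\nu},\qquad a=\frac{\langle|v_1|\rangle}{D},\qquad F_0(x)=\frac{e^{-a|x|}}{\int e^{-a|y|}dy},\qquad \|h\|_\gamma=\iint e^{\gamma|x|}|h|\,dx\,dv .
$$

**Theorem 2 (stability).** *Let $d\ge2$, let the maximal speed be $1$, and let $K$ be isotropic or angular. Fix $0\le k_0<\gamma<a$. There are $\varepsilon_0,\delta_0,\sigma,C>0$ such that the following holds for all $0<\varepsilon\le\varepsilon_0$ and $0\le k\le k_0$.*

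1. *The frozen equation has a unique stationary probability density $F_\varepsilon$, and $F_\varepsilon$ is a stationary solution of (1.2). As $\varepsilon\to0$, $F_\varepsilon\to F_0$ uniformly.*
2. *Let $f$ be any solution of (1.2) whose initial value is a probability density with $\|\langle f(0)\rangle-F_0\|_\gamma\le\delta_0$. Then there is $\xi\in\mathbb R^d$ such that*
$$
|\xi|+e^{\sigma t}\,\|f(t)-F_\varepsilon(\cdot+\xi)\|_\gamma\le C\,\|f(0)-F_\varepsilon\|_\gamma\qquad(t\ge0).
$$

Only the spatial density has to be close to the explicit profile $F_0$. The initial velocity distribution is arbitrary, and no regularity is assumed. Small $\varepsilon$ is not a weak-coupling regime: the nonlinearity is the only source of confinement, and it remains of order one as $\varepsilon\to0$.

Theorem 2 does not cover large $\chi$, the range $\sqrt\alpha\ge a\chi$, or densities far from a cluster. Its constants come from a compactness argument and are not explicit.

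### Solutions

A solution is a nonnegative mild solution $f\in C([0,\infty);L^1)$ for some measurable $b$ with $|b|\le1$ and $b=\operatorname{sgn}(v\cdot\nabla S)$ wherever $v\cdot\nabla S\ne0$. We do not need uniqueness.

Solutions exist for all nonnegative $L^1$ data. To see this, solve (1.1) with $S$ delayed by $1/n$. The solutions $f_n$ are weakly equicontinuous in time and dominated by the solution of $\partial_t\bar f+v\cdot\nabla\bar f=2K\bar f$. Along a subsequence, $f_n\rightharpoonup f$ and $b_nf_n\rightharpoonup bf$ with $|b|\le1$. Convolution with $\nabla G_k$ is compact from $L^1$ to $L^1_{\rm loc}$. So the fields converge strongly, which identifies $b$ where $v\cdot\nabla S\neq0$.

Throughout, $r=|x|$ and $\hat x=x/|x|$.

## 2. Proof of Theorem 1

In dimension one, Calvez [2] showed that monotonicity of the tumbling density is self-improving, and concluded by a homotopy. We prove a pointwise version of that principle in higher dimensions and use a monotone iteration.

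### 2.1 The tumbling positions

Put $\lambda_\pm=1\pm\chi$ and $\lambda(x,v)=1+\chi\operatorname{sgn}(x\cdot v)$. For a function $I(x)$, define

$$
f_I(x,v)=\int_0^\infty I(x-tv)\,e^{-\int_0^t\lambda(x-t'v,v)\,dt'}\,dt,\qquad \mathcal TI=\langle\lambda f_I\rangle .
$$

Then $v\cdot\nabla f_I+\lambda f_I=I$. The integrable steady states of the frozen equation are exactly the $f_I$ with $I=\mathcal TI\in L^1$.

The operator $\mathcal T$ describes the Markov chain of successive tumbling positions. A step from $y$ goes to $y+\tau v$, where $v$ has law $dv$ and $\int_0^\tau\lambda(y+tv,v)\,dt$ equals an independent unit exponential variable $\mathsf E$. The step has a density, which at displacement $z$ is at least
$$
|\mathbb S^{d-1}|^{-1}|z|^{1-d}\big\langle\lambda_-|v|^{-1}e^{-\lambda_+|z|/|v|}\big\rangle .
$$
This is bounded below on bounded sets, so all balls are small sets for the chain. Since $\tau\le\mathsf E/\lambda_-$, the drift $\mathbb E|y+\tau v|-|y|$ is bounded. By dominated convergence,
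$$
\lim_{|y|\to\infty}\big(\mathbb E|y+\tau v|-|y|\big)=\langle (v_1)_+\rangle\big(\lambda_+^{-1}-\lambda_-^{-1}\big)<0 .
$$
Foster's criterion [10, Theorem 11.3.4] therefore gives an invariant probability density $I_*$, which is locally bounded below. Because the kernel is strictly positive, every integrable fixed point of $\mathcal T$ is a multiple of $I_*$. Thus $F$ exists, is unique, and is a multiple of $f_{I_*}$.

For radial $I$ we use the coordinates
$$
c=|v|,\qquad \mu=\hat x\cdot v/c,\qquad s=r\mu,\qquad p=r\sqrt{1-\mu^2}.
$$
Under $dv$, the speed $c$ has some law $\pi$, and $\mu$ is independent of it with density $w(\mu)\propto(1-\mu^2)^{(d-3)/2}$. The function $f=f_I(p,s,c)$ solves

$$
c\,\partial_sf=I\big(\sqrt{p^2+s^2}\big)-\lambda_\pm f\qquad\text{for }\pm s>0. \tag{2.1}
$$

If $I\geq 0$ is nonincreasing, we have two monotonicity properties.

**(M1)** $f(p,s,c)$ is nonincreasing in $p$.

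**(M2)** For $\mu\le0$,
$$f=\int_0^\infty I\big(\sqrt{r^2+2r|\mu|ct+c^2t^2}\big)e^{-\lambda_-t}\,dt$$
is nonincreasing in each of $r$, $|\mu|$ and $c$.

### 2.2 The key inequality

**Lemma 2.1.** *For $y>0$, let*
$$\Theta_d(y)=\frac{\int_0^1y\mu\, e^{-y\mu}w\,d\mu}{\int_0^1e^{-y\mu}w\,d\mu}.$$
*There is a nondecreasing function $\Theta_*$ with values in $[0,1]$ such that $\Theta_*\le\Theta_d\le2\Theta_*$.*

*Proof.* The number $\Theta_d(y)$ is the mean of the density proportional to $e^{-t}(1-t^2/y^2)^{(d-3)/2}\mathbf 1_{0<t<y}$. For $d\ge3$ these densities increase with $y$ in likelihood-ratio order and tend to $e^{-t}$. So we can take $\Theta_*=\Theta_d$.

For $d=2$, take $\Theta_*=\Theta_3$. The function $\tilde w=(1-\mu^2)^{-1/2}$ is increasing and at least $1$. Chebyshev's correlation inequality gives $\Theta_2\ge\Theta_3$, and also
$$
\frac{\Theta_2(y)}{\Theta_3(y)}\le\frac{\int_0^1\mu \tilde we^{-y\mu}d\mu}{\int_0^1\mu e^{-y\mu}d\mu}\le\frac{\int_0^1\mu\tilde w\,d\mu}{\int_0^1\mu\,d\mu}=2 .\qquad\square
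$$

Let $D^+$ denote the upper right Dini derivative.

**Lemma 2.2.** *Let $I\ge0$ be radial, bounded, continuous and nonincreasing, and let $r>0$. There is $\vartheta\in[0,1]$ such that*
$$
r\,D^+(\mathcal TI)(r)\le-\vartheta\,\big(\mathcal TI(r)-I(r)\big).
$$

*Proof.* Split $I=I^{\rm in}+J$, where $J=\min(I,I(r))$.

*The inner part.* The function $I^{\rm in}$ vanishes outside the ball of radius $r$. At a radius $r'\ge r$, only outgoing directions with $p<r$ contribute. Changing variables from $\mu$ to $p$ gives
$$
r'^{\,d-1}\mathcal TI^{\rm in}(r')=\mathrm{const}\int\!\!\int_0^r f_{I^{\rm in}}\big(p,\sqrt{r'^2-p^2},c\big)\Big(1-\frac{p^2}{r'^2}\Big)^{-1/2}p^{d-2}\,dp\,d\pi(c).
$$
By (2.1), the integrand is nonincreasing in $r'$. Hence
$$
rD^+(\mathcal TI^{\rm in})(r)\le-(d-1)\,\mathcal TI^{\rm in}(r).
$$
Since $d-1\ge1$, it remains to prove the lemma for $J$. If $I(r)=0$, then $J=0$. Otherwise normalise $I(r)=1$, so that $J\le1$ and $J=1$ on $[0,r]$.

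*The outer part.* Let $f=f_J$. For $\mu\in(0,1)$, take $p,s$ at the fixed radius $r$, and put
$$
\tau=\frac{r\mu}c,\qquad q=\frac{\lambda_+}{\lambda_-},\qquad \beta=1-\lambda_-f(p,-s,c)\in[0,1],\qquad \Phi=\lambda_+f(p,0,c)-1 .
$$
Solving (2.1) on $[-s,s]$, where $J=1$, gives
$$
\Phi=q-1-q\beta e^{-\lambda_-\tau},\qquad g:=\lambda_+f(p,s,c)-1=\Phi e^{-\lambda_+\tau}. \tag{2.2}
$$
Set $A(c)=\int_0^1g\,w\,d\mu$ and $B(c)=\int_0^1\beta\, w\,d\mu\ge0$. Then
$$
\mathcal TJ(r)-1=\int(A-B)\,d\pi .
$$

Now increase the radius to $r'\geq r$, keeping $(\mu,c)$ fixed. By (M2), the incoming contribution to $\mathcal TJ$ does not increase. By (M1), (2.1) and $J\le1$, the outgoing value of $\lambda_+f-1$ is at most $\Phi e^{-\lambda_+r'\mu/c}$, with equality at $r'=r$. Since $te^{-t}$ is bounded, we may differentiate under the integral and obtain
$$
rD^+(\mathcal TJ)(r)\le-\int\!\!\int_0^1\lambda_+\tau\,\Phi\, e^{-\lambda_+\tau}w\,d\mu\,d\pi\le-\int\Theta_d(\lambda_+r/c)\,A(c)\,d\pi(c).
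$$
The second inequality is Chebyshev's: $\tau$ is increasing in $\mu$, and $\Phi$ is nondecreasing in $\mu$ by (M1).

It suffices to find a single $\vartheta\in[0,1]$ such that
$$
\Theta_d(\lambda_+r/c)\,A(c)\ge\vartheta\,\big(A(c)-B(c)\big)\qquad\text{for all }c>0. \tag{2.3}
$$
Call $c$ *slow* if $\lambda_+f(r,0,c)\ge1$, and *fast* otherwise. By (M2), every slow speed is smaller than every fast speed. Let $\vartheta$ be the supremum of $\Theta_*(\lambda_+r/c)$ over the fast speeds, or $0$ if there are none. By Lemma 2.1, $\Theta_d\ge\vartheta$ at slow speeds and $\Theta_d\le2\vartheta$ at fast speeds.

If $c$ is slow, then $\Phi\ge0$ by (M1). So $A\ge0$, and (2.3) holds.

If $c$ is fast, (M2) gives $1-\beta\le\lambda_-f(r,0,c)<1/q$, that is, $q-1<q\beta$. By (2.2),
$$
g\le q\beta(1-e^{-\lambda_-\tau})e^{-\lambda_+\tau}\le\beta\,\lambda_+\tau e^{-\lambda_+\tau}\le\beta .
$$
Also $\Phi\ge q-1-q\beta\ge-\beta$, so $g\ge-\beta$. Hence $|A|\le B$. If $A\ge0$, then $\Theta_dA\ge0\ge\vartheta(A-B)$. If $A<0$, then $\Theta_dA\ge2\vartheta A\ge\vartheta(A-B)$. This proves (2.3). $\square$

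### 2.3 Conclusion

Choose a nonzero, continuous, compactly supported, radially nonincreasing $I_0$ with $0\le I_0\le I_*$. Define
$$
I_{n+1}=\max(I_n,\mathcal TI_n).
$$
These functions are radial, bounded and continuous, and $I_n\le I_*$.

Suppose that $I_n$ is nonincreasing. At points where $\mathcal TI_n\ge I_n$, Lemma 2.2 gives $D^+\mathcal TI_n\le0$. Near every other point, $I_{n+1}=I_n$. Thus $D^+I_{n+1}\le0$ on $(0,\infty)$, and $I_{n+1}$ is nonincreasing.

The increasing limit $I_\infty$ is integrable and satisfies $\mathcal TI_\infty\le I_\infty$. Since $\mathcal T$ preserves mass, equality holds. So $I_\infty$ is a positive multiple of $I_*$, and **$I_*$ is radially nonincreasing**.

Let $f=f_{I_*}$, and fix $p,s>0$ and $c$. The number $\lambda_-f(p,-s,c)$ is an average of $I_*$ over the part of the line before $-s$. It is therefore at most every value of $I_*$ on the segment $[-s,s]$, and so it is at most $\lambda_-f(p,0,c)<\lambda_+f(p,0,c)$. On the other hand, $\lambda_+f(p,s,c)$ is an average of $\lambda_+f(p,0,c)$, which has positive weight, and of the values of $I_*$ on $[0,s]$. Consequently
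$$
c\,\partial_s\big[f(p,s,c)+f(p,-s,c)\big]=\lambda_-f(p,-s,c)-\lambda_+f(p,s,c)<0 .
$$
Together with (M1), this shows that $\rho=\langle F\rangle$ is strictly decreasing in $r$.

Finally, for any $k\ge0$ and $x\ne0$,
$$
-\hat x\cdot(\nabla G_k*\rho)(x)=\int_{z\cdot x>0}|\nabla G_k(z)|\,(\hat z\cdot\hat x)\,\big[\rho(x-z)-\rho(x+z)\big]\,dz>0. \tag{2.4}
$$
So the signal generated by $F$ gives $b=b_*$. Equation (1.1) is invariant under translations and under multiplication by positive constants. Theorem 1 follows. $\square$

## 3. The unbiased flow, uniformly in $\varepsilon$

From now on we are in the setting of Theorem 2. The constants $c,C>0$ do not depend on $\varepsilon$.

There is $m$ such that $K^m\ge c\,\Pi$. In the angular case, this holds because the square of the operator with kernel $\min(\kappa,1)$ has a continuous kernel, positive on the diagonal, and the sphere is connected. By Doeblin's argument, $Z=\sum_{j\ge0}(K^j-\Pi)$ is bounded on $L^\infty(dv)$, and $(1-K)Z=1-\Pi$.

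We say that $h$ has *source* $g$ if
$$
\partial_th+\varepsilon^{-1}v\cdot\nabla h=\varepsilon^{-2}(K-1)h+\varepsilon^{-1}(1-K)g .
$$
A solution of (1.2) has source $bf$. If $P_t$ is the semigroup for $g=0$, then
$$
h(t)=P_th(0)+\int_0^tN_{t-s}\,g(s)\,ds,\qquad N_t=\varepsilon^{-1}P_t(1-K). \tag{3.1}
$$
For $\psi\in C_c^\infty(\mathbb R^d)$, a direct computation gives
$$
\frac d{dt}\iint h\,\Big(\psi+\frac\varepsilon\nu\, v\cdot\nabla\psi\Big)=\iint\Big(\frac1\nu\, h\,(v\cdot\nabla)^2\psi+g\,v\cdot\nabla\psi\Big). \tag{3.2}
$$
For $\varepsilon=0$ we set $P_t=e^{tD\Delta}\Pi$ and $N_tg=-\nabla\cdot e^{tD\Delta}\langle vg\rangle$. The estimates of this section then follow from heat kernel bounds.

Let $\|h\|_{\infty,\gamma}=\operatorname{ess\,sup}e^{\gamma|x|}|h|$. For an operator $A$ that commutes with translations in $x$, replace its kernel by its total variation times $e^{\gamma|x-x'|}$. Let $[A]_\gamma$ be the larger of the $L^1$ and $L^\infty$ norms of the resulting operator. This quantity is submultiplicative, invariant under adjoints, and bounds the norm of $A$ for both $\|\cdot\|_\gamma$ and $\|\cdot\|_{\infty,\gamma}$.

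**Lemma 3.1.** *Let $\gamma\ge0$ and let $\varepsilon$ be small, depending on $\gamma$. There is a splitting $P_t=R_t+Q_t$ into positive translation-invariant operators such that, for $0<t\le T$ and with $C=C(T,\gamma)$:*

* (a) $[P_t]_\gamma\le C$ *and* $[Q_t]_\gamma\le Ce^{-ct/\varepsilon^2}$;
* (b) $[\nabla_xR_t]_\gamma\le Ct^{-1/2}$ *and* $\|R_t\|_{L^1\to L^\infty}\le Ct^{-d/2}$;
* (c) $[P_t(1-\Pi)]_\gamma+[(1-\Pi)P_t]_\gamma\le C\varepsilon t^{-1/2}$. *In particular,* $[N_t]_\gamma\le Ct^{-1/2}$.

*Proof.* Return to the original variables. The weight exponent becomes the small number $\omega=\varepsilon\gamma$, and $\omega^2t\le\gamma^2T$. We must prove the stated bounds with $\varepsilon$ replaced by $1$. Now $P_t$ describes a particle that tumbles at rate one. Its adjoint is obtained by conjugating with $v\mapsto-v$.

*Minorisation.* Condition on exactly $m(d+2)$ tumbles in $[0,1]$. The velocities $V_0,V_1,\dots$ form a chain with kernel $K$. The durations of the runs are independent of the velocities and uniform on a simplex. The joint law of $V_m,V_{2m},\dots,V_{(d+2)m}$ dominates a multiple of $(dv)^{\otimes(d+2)}$.

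Restrict to the event that $V_m,\dots,V_{(d+1)m}$ are near the vertices of a regular simplex inscribed in $\mathbb S^{d-1}$, and that all the other runs have small total duration. Given the velocities and those other durations, the displacement is uniform on a simplex. This simplex lies in the unit ball and contains a fixed ball about $0$. Hence
$$
P_1=\theta\,\varphi*\Pi+(1-\theta)Q. \tag{3.3}
$$
Here $\theta\in(0,1)$, and $\varphi$ is a probability density, positive near $0$, with $\sqrt\varphi\in C_c^\infty$. The operator $Q$ is positive and translation-invariant, preserves mass and constants, and moves mass by at most $1$.

We use (3.3) as a Nummelin splitting. Let $n=\lfloor t\rfloor$ and expand $P_t=P_{t-n}P_1^n$. Convolutions commute with all the factors, so
$$
P_t=\mathbb E\,[\varphi_N*B],\qquad\varphi_N=\varphi^{*N}.
$$
Here $N$ is binomial with parameters $(n,\theta)$, and $B$ is $P_{t-n}$ times a word in $\Pi$ and $Q$ with $N$ letters $\Pi$. Let $Q_t$ be the part with $N=0$, and let $R_t$ be the rest.

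(a) We have $[Q_t]_\omega\le(1-\theta)^ne^{\omega t}$. For small $\zeta\in\mathbb R^d$,
$$
(v\cdot\nabla+K-1)\Big[e^{\zeta\cdot x}\Big(1+\frac{\zeta\cdot v}\nu\Big)\Big]=\frac{(\zeta\cdot v)^2}{\nu}\,e^{\zeta\cdot x}.
$$
So the displacement $X_t$ satisfies $\mathbb Ee^{\zeta\cdot X_t}\le Ce^{C|\zeta|^2t}$. Taking $\zeta=\pm\sqrt d\,\omega e_i$ gives $[P_t]_\omega\le Ce^{C\omega^2t}$.

(b) We may assume $t\ge1$, since otherwise $R_t=0$. For $N\ge1$, Fourier inversion gives $\|\varphi_N\|_\infty\le CN^{-d/2}$. Stam's inequality for the Fisher information gives $\int|\nabla\varphi_N|^2/\varphi_N\le C/N$. Also $\mathbb E[N^{-p};N\ge1]\le C_pt^{-p}$.

Placing $\varphi_N$ next to a letter $\Pi$ proves the $L^1\to L^\infty$ bound. For the gradient, use
$$
e^{\omega|x+y|}|\nabla\varphi_N(x)|\le t^{-1/2}e^{2\omega|x+y|}\varphi_N(x)+t^{1/2}\frac{|\nabla\varphi_N(x)|^2}{\varphi_N(x)},
$$
where $y$ is the displacement due to $B$. This yields
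$$[\nabla R_t]_\omega\le t^{-1/2}[P_t]_{2\omega}+Ct^{1/2}\,\mathbb E[N^{-1};N\ge1]\le Ct^{-1/2}.$$

(c) By (a) and (b), $[\nabla P_t\,\varphi*]_\omega\le C(1+t)^{-1/2}$. Decompose according to the first letter $\Pi$:
$$
P_t=Q_t+\sum_{j=1}^n\theta(1-\theta)^{j-1}P_{t-j}\,\varphi*\Pi Q^{j-1}.
$$
We can write $\Pi Q^{j-1}(1-\Pi)g=\int\mathfrak m_v*g(\cdot,v)\,dv$. Each measure $\mathfrak m_v$ has mass zero, variation at most $2$, and support in the ball of radius $j$. Joining points to the origin by segments expresses $\mathfrak m_v$ as the divergence of a vector measure supported in that ball, with variation at most $2j$. Therefore
$$
[P_t(1-\Pi)]_\omega\le Ce^{-ct}+C\sum_{j\le t}je^{-cj}(1+t-j)^{-1/2}\le Ct^{-1/2}.
$$
The bound for $(1-\Pi)P_t$ follows by taking adjoints. The bound for $N_t$ follows from $1-K=(1-\Pi)(1-K)$. $\square$

We record three consequences, in which $\|\cdot\|$ denotes either $\|\cdot\|_\gamma$ or $\|\cdot\|_{\infty,\gamma}$.

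First, if $h$ has source $bh+g'$ with $|b|\le1$, the singular Gronwall lemma gives
$$
\|h(t)\|\le C_T\|h(0)\|+C_T\int_0^t(t-s)^{-1/2}\|g'(s)\|\,ds\qquad(t\le T). \tag{3.4}
$$

Second, if $h$ has source $g$ and $0<\tau\le\min(t,1)$, then
$$
\|h(t)-\Pi R_\tau h(t-\tau)\|\le C\varepsilon\tau^{-1/2}\|h(t-\tau)\|+C\sqrt\tau\sup_{[t-\tau,t]}\|g\|. \tag{3.5}
$$

Third, combining (3.5) with the gradient bound (b), and letting first $\varepsilon$ and then $\tau$ tend to zero, gives a compactness principle.

**(C)** *Let $\varepsilon_n\to0$. Suppose that $h_n$ and its source are bounded in $\|\cdot\|$ on $[0,t]$, where $t>0$. Then $h_n(t)$ is precompact in the corresponding norm with any smaller exponent, and its limit points do not depend on $v$.*

## 4. The cluster and its field

Let $M_t$ be the Markov semigroup of the frozen equation. Write $h^\xi=h(\cdot+\xi)$.

**Lemma 4.1.** *Let $0<\gamma<a$, and let $\varepsilon$ be small, depending on $\gamma$.*

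* (a) $\|M_th\|_\gamma\le Ce^{-ct}\|h\|_\gamma+C\|h\|_0$ *for all $t\ge0$. This also holds for $\varepsilon=0$.*
* (b) *There is a unique invariant probability density $F_\varepsilon$. It is rotation-invariant, satisfies $F_\varepsilon\le Ce^{-\gamma r}$, and tends uniformly to $F_0$ as $\varepsilon\to0$.*
* (c) $\|F_\varepsilon^\xi-F_\varepsilon\|_\gamma\le C|\xi|$ *for $|\xi|\le1$. If $\varepsilon_n,\delta_n\to0$, then for every $\xi$,*
$$\delta_n^{-1}\big(F_{\varepsilon_n}^{\delta_n\xi}-F_{\varepsilon_n}\big)\to\xi\cdot\nabla F_0\quad\text{in }\|\cdot\|_\gamma.$$

*Proof.* (a) We use a corrected exponential weight, as in [11, 7]. A second-order corrector lets us reach every $\gamma<a$. Put
$$
\tilde r=(1+r^2)^{1/2},\qquad W=e^{\gamma\tilde r},\qquad q=\frac{\gamma^2}{\nu}\Big(\frac{v\cdot x}{\tilde r}\Big)^2-\gamma\frac{|v\cdot x|}{\tilde r},\qquad \widetilde W=W+\frac\varepsilon\nu\,v\cdot\nabla W+\varepsilon^2W\,Zq .
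$$
The function $Zq$ is bounded and Lipschitz in $x$, so $\widetilde W\asymp W$. The backward generator is
$$L^*=\varepsilon^{-1}v\cdot\nabla+\varepsilon^{-2}(1-\varepsilon b_*)(K-1).$$
Applied to the first two terms of $\widetilde W$, it gives
$$\nu^{-1}(v\cdot\nabla)^2W+b_*v\cdot\nabla W=W\big(q+O(1/\tilde r)\big).$$
Applied to the third, it gives $W(\langle q\rangle-q+O(\varepsilon))$. Hence
$$
L^*\widetilde W=W\big[-D\gamma(a-\gamma)+O(\varepsilon)+O(1/\tilde r)\big]\le C-c\widetilde W ,
$$
which implies (a). For $\varepsilon=0$, apply $L^*=D(\Delta-a\partial_r)$ to $W$.

(b) The tumbling rates are comparable to those of $P_t$. So the minorisation in (3.3) holds for the frozen equation with a smaller $\theta$. Iterating it shows that every bounded set is small. Harris's theorem [9] now gives a unique invariant probability $F_\varepsilon$, to which every orbit of mass one converges in total variation. By uniqueness it is rotation-invariant.

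Let $f(t)$ be the orbit of a fixed bounded, compactly supported probability density. Splitting the kernel of $R_\tau$ at $|x-x'|=L$, and using Lemma 3.1 with exponent $\gamma+1$, gives
$$
\|R_\tau f\|_{\infty,\gamma}\le C\tau^{-d/2}e^{\gamma L}\|f\|_\gamma+Ce^{-L}\|f\|_{\infty,\gamma}.
$$
Together with (3.4), (3.5) and (a), this yields
$$
\|f(t+\tau)\|_{\infty,\gamma}\le C\big(e^{-L}+\sqrt\tau+\varepsilon\tau^{-1/2}\big)\|f(t)\|_{\infty,\gamma}+C_{\tau,L}.
$$
Choose $L$, $\tau$ and then $\varepsilon$ so that the coefficient is at most $1/2$. Letting $t\to\infty$ gives $\|F_\varepsilon\|_{\infty,\gamma}\le C$.

By (C), subsequences of $F_\varepsilon$ converge uniformly to radial probability densities $\rho(x)$. Since $\langle vb_*\rangle=-Da\,\hat x$, identity (3.2) gives $\nabla\cdot(\nabla\rho+a\hat x\rho)=0$. Testing with radial functions gives $\rho'+a\rho=0$, so $\rho=F_0$.

(c) The stationary function $h=F_\varepsilon^\xi-F_\varepsilon$ has source $b_*^\xi h+(b_*^\xi-b_*)F_\varepsilon$. We have $\langle|b_*^\xi-b_*|\rangle\le C|\xi|/r$, and $1/r$ is locally integrable. By (b) with a larger exponent, the source has norm at most $\|h\|_\gamma+C|\xi|$. Lemma 3.1(b) gives $\|R_\tau h\|_\gamma\le C\tau^{-1/2}|\xi|$. So (3.5) yields
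$$
\|h\|_\gamma\le C\tau^{-1/2}|\xi|+C(\sqrt\tau+\varepsilon\tau^{-1/2})\|h\|_\gamma ,
$$
and the last term can be absorbed.

Apply this bound with an exponent in $(\gamma,a)$. By (C), the difference quotients are precompact for $\|\cdot\|_\gamma$. By (b), their distributional limit is $\xi\cdot\nabla F_0$. $\square$

For the rest of the paper, fix
$$k_0<\gamma_-<\gamma<\gamma_+<a.$$
All estimates in Sections 4–6 are uniform in $k\in[0,k_0]$.

The Bessel representation of $G_k$ gives $|G_k'(r)|=|\mathbb S^{d-1}|^{-1}r^{1-d}\,\Omega(kr)$. Here $\Omega(0)=1$, the function $\Omega$ is decreasing, and
$$e^s\Omega(s)\propto\int_0^\infty e^{-t}\big(t(t+2s)\big)^{(d-1)/2}dt$$
is increasing. Put $\Gamma(x)=|G_k'(1+|x|)|$. Then
$$\Gamma(x-y)\le Ce^{\gamma_-|y|}\,\Gamma(x),\qquad \Gamma(x)\ge ce^{-\gamma_-|x|}.$$
Since $\int_{B(x,1)}|\nabla G_k|\le C\Gamma(x)$, it follows that
$$
\int_{B(x,1)}|\nabla G_k*u|\le C\,\Gamma(x)\,\|u\|_{\gamma_-}. \tag{4.1}
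$$

**Lemma 4.2.** *Write $\nabla G_k*\langle F_\varepsilon\rangle=-E_\varepsilon(r)\hat x$. For small $\varepsilon\ge0$,*
$$
E_\varepsilon\asymp\min(r,1)\,\Gamma .
$$
*In particular, $F_\varepsilon$ is a stationary solution of (1.2).*

*Proof.* Let $\rho=\langle F_\varepsilon\rangle$, so that
$$E_\varepsilon(r)=\int|\nabla G_k(x-y)|\,\frac{(x-y)\cdot\hat x}{|x-y|}\,\rho(y)\,dy.$$
The bound $\rho\le Ce^{-\gamma_+r}$ gives $E_\varepsilon\le C\Gamma$. For $r\geq2$, the region $|y|\le1$ contributes at least $c\Gamma(x)$. The integrand can be negative only for $|y|>r$. That region contributes at most $Ce^{-\gamma r}=o(\Gamma)$ in absolute value. This proves the claim for $r\ge R$, with some fixed $R$.

For $r\le R$, use
$$
\frac{E_\varepsilon(r)}r=r^{-d}\int_0^r\big(\rho-k^2G_k*\rho\big)(s)\,s^{d-1}ds .
$$
Here $k^2G_k$ is a probability density, or zero if $k=0$. Hence $|E_\varepsilon-E_0|/r\le C\|F_\varepsilon-F_0\|_\infty$. The function $E_0/r$ is continuous in $(r,k)\in[0,R]\times[0,k_0]$. It is positive for $r>0$ by (2.4), and at $r=0$ because $F_0$ has a strict maximum there. $\square$

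This proves part 1 of Theorem 2.

## 5. The nonlinearity

The response is discontinuous, and the field $E_\varepsilon$ vanishes at the centre. Nevertheless, the nonlinearity is Lipschitz at $F_\varepsilon$ in $L^1$. The reason is that, to first order, only the tangential part of a perturbation of the field matters.

For a vector field $e$, write $e^\perp=e-(e\cdot\hat x)\hat x$. If $e=\nabla G_k*u$ and $\eta>0$, then
$$
\int\frac{|e^\perp|}{r}\,dx\le C\|u\|_0,\qquad\big|\{|e|>\eta r\}\big|\le\frac C\eta\|u\|_0 . \tag{5.1}
$$
For the first bound, the tangential part of $\nabla G_k(x-y)$ is at most $C\min(|y|,|x-y|)\,|x-y|^{-d}$. The integral of this against $dx/|x|$ is finite because $d\geq2$, and is independent of $y\neq0$ by scaling.

For the second, put $s^d=\|u\|_0/\eta$. The set lies in $B(0,s)\cup\{|e|>\eta s\}$. The weak-type estimate $|\{|e|>t\}|\le C(\|u\|_0/t)^{d/(d-1)}$ bounds its measure by $Cs^d$.

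**Lemma 5.1.** *Let $b$ be a sign of $v\cdot(-E_\varepsilon\hat x+e)$, where $e=\nabla G_k*u$. Then*
$$
\sup_x\int_{B(x,1)}\langle|b-b_*|\rangle\le C\|u\|_{\gamma_-},\qquad\|(b-b_*)F_\varepsilon\|_{\gamma_+}\le C\|u\|_{\gamma_-}.
$$

*Proof.* For nonzero vectors $n,n'$, the average $\langle|\operatorname{sgn}(v\cdot n)-\operatorname{sgn}(v\cdot n')|\rangle$ is $2/\pi$ times the angle between them. Hence
$$
\langle|b-b_*|\rangle\le C\frac{|e^\perp|}{E_\varepsilon}+2\cdot\mathbf 1_{|e|>E_\varepsilon/2}\le C\frac{|e|}{E_\varepsilon}.
$$
For $r<1$, use the middle expression and (5.1). For $r\ge1$, use the last expression and (4.1). This proves the first estimate. The second follows by summing over unit balls, using Lemma 4.1(b) with an exponent larger than $\gamma_+$. $\square$

Define
$$
Ju=Da\,F_0\,\frac{(\nabla G_k*u)^\perp}{E_0}.
$$
The same argument gives $\|Ju\|_{\gamma_+}\le C\|u\|_{\gamma_-}$.

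**Lemma 5.2.** *Let $\varepsilon_n,\delta_n\to0$, let $k_n\to k$, and let $u_n\to u$ in $\|\cdot\|_{\gamma_-}$. Let $b_n$ be a sign of $v\cdot\nabla G_{k_n}*(\langle F_{\varepsilon_n}\rangle+\delta_nu_n)$. Then*
$$
\delta_n^{-1}\big\langle v\,(b_n-b_*)F_{\varepsilon_n}\big\rangle\to Ju\quad\text{in }L^1_{\rm loc}.
$$

*Proof.* Work in a fixed ball. By Lemma 5.1 and uniform convergence, we may replace the factor $F_{\varepsilon_n}$ by $F_0$. Let $E_n$ be the field of Lemma 4.2 for $(\varepsilon_n,k_n)$, and put $e_n=\nabla G_{k_n}*u_n$.

We have $E_n/r\to E_0/r$ uniformly. By (5.1), and dominated convergence for the dependence on $k_n$,
$$e_n^\perp/E_n\to(\nabla G_k*u)^\perp/E_0\quad\text{in }L^1.$$

Fix $\eta<1/2$ and let $A_n=\{\delta_n|e_n|>\eta E_n\}$. Since $\langle v\operatorname{sgn}(v\cdot z)\rangle=Da\,z/|z|$, outside $A_n$ we have
$$
\delta_n^{-1}\langle v(b_n-b_*)\rangle=Da\,\frac{e_n^\perp}{E_n}+O\Big(\eta\frac{|e_n^\perp|}{E_n}\Big).
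$$
For any bounded, compactly supported $u'$, the fields $\nabla G_{k_n}*u'$ are uniformly bounded. So (5.1) gives
$$
|A_n|\le C_{u'}(\delta_n/\eta)^d+C(\delta_n/\eta)\|u_n-u'\|_0 .
$$
Since $d\ge2$ and $u'$ can approximate $u$, we get $|A_n|=o(\delta_n)$. Thus the integrals over $A_n$ of $\delta_n^{-1}\langle|b_n-b_*|\rangle$ and of $|e_n^\perp|/E_n$ both tend to zero. Now let $\eta\to0$. $\square$

## 6. Small perturbations in the diffusion limit

If $f$ solves (1.2), then $h=f-F_\varepsilon$ has source $bh+(b-b_*)F_\varepsilon$. By Lemma 5.1, (3.4) and the singular Gronwall lemma,
$$
\|f(t)-F_\varepsilon\|_\gamma\le C_T\|f(0)-F_\varepsilon\|_\gamma\qquad(t\le T). \tag{6.1}
$$

Define
$$
\mathcal Lu=D\,\nabla\cdot(\nabla u+a\hat xu)-\nabla\cdot Ju,\qquad X=\Big\{u(x):\|u\|_\gamma<\infty,\ \int u=0\Big\}.
$$
Since $J$ is bounded, Duhamel's formula around the heat semigroup defines a strongly continuous semigroup $e^{t\mathcal L}$ on $X$.

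**Proposition 6.1.** *Let $\varepsilon_n,\delta_n\to0$ and $k_n\to k$. Let $f_n$ be solutions of mass one with $\|f_n(0)-F_{\varepsilon_n}\|_\gamma\le\delta_n$, and put $h_n=(f_n-F_{\varepsilon_n})/\delta_n$. Along a subsequence, there is $u_1\in X$ with $\|u_1\|_\gamma\le C$ such that*
$$
\limsup_n\big\|h_n(t)-e^{(t-1)\mathcal L}u_1\big\|_\gamma\le Ce^{-ct}\qquad(t\ge1).
$$
*The constants depend neither on $t$ nor on the sequence.*

*Proof.* The source of $h_n$ is $b_*h_n+g_n+g_n'$, where
$$
g_n=\delta_n^{-1}(b_n-b_*)F_{\varepsilon_n},\qquad g_n'=(b_n-b_*)h_n .
$$
By (6.1) and Lemma 5.1, the norms $\|h_n\|_\gamma$, $\|g_n\|_{\gamma_+}$ and $\|g_n'\|_\gamma$ are bounded on bounded time intervals.

*Step 1: convergence with a smaller weight.* By (3.2), the functions $t\mapsto\iint h_n(t)\psi$ are locally uniformly Lipschitz, up to an error $O(\varepsilon_n)$. Along a subsequence, $\langle h_n(t)\rangle$ therefore converges in distributions for all $t$. By (C), for every $t>0$ we have $h_n(t)\to u(t)$ in $\|\cdot\|_{\gamma_-}$, with $u(t)$ independent of $v$. Fatou's lemma gives $u(t)\in X$ and $\|u(1)\|_\gamma\le C$.

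*Step 2: the quadratic term vanishes.* Split the kernel of $\Pi R_\tau$ at $|x-x'|=L$. Lemma 3.1 and the first estimate of Lemma 5.1 give
$$
\|(b_n-b_*)\Pi R_\tau h_n(t-\tau)\|_\gamma\le C_t\big(\tau^{-d/2}e^{\gamma L}L^d\delta_n+e^{-L}\big).
$$
Combine this with (3.5), and let $n\to\infty$, then $L\to\infty$, then $\tau\to0$. We obtain $\|g_n'(t)\|_\gamma\to0$ for almost every $t>0$.

*Step 3: the tail.* Write $h_n=M_th_n(0)+p_n+p_n'$, where $p_n$ and $p_n'$ solve the frozen equation with zero data and additional sources $g_n$ and $g_n'$. By (3.4), $\|p_n(t)\|_{\gamma_+}$ is bounded and $\|p_n'(t)\|_\gamma\to0$.

Split $h_n(0)$ at $|x|=R$. The image of the inner part under $M_t$ is bounded in $\|\cdot\|_{\gamma_+}$. By Lemma 4.1(a), the image of the outer part has $\|\cdot\|_\gamma$-norm at most $Ce^{-ct}+Ce^{-\gamma R}$. Since $R$ is arbitrary,
$$
\lim_{R'\to\infty}\limsup_n\|\mathbf 1_{r>R'}h_n(t)\|_\gamma\le Ce^{-ct}.
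$$
With Step 1, this gives $\limsup_n\|h_n(t)-u(t)\|_\gamma\le Ce^{-ct}$.

*Step 4: the limit equation.* Steps 1 and 2 and Lemma 5.2 let us pass to the limit in (3.2). We obtain $\partial_tu=\mathcal Lu$ in distributions. The function $u$ is continuous in time as a distribution and locally bounded in $X$. Uniqueness for the heat equation shows that it satisfies Duhamel's formula. Hence $u(t)=e^{(t-1)\mathcal L}u(1)$. $\square$

## 7. The linearised limit equation

In this section $k\in[0,k_0]$ is fixed, and $E=E_0$.

**Proposition 7.1.** *There are $c,C>0$ such that, for each real $u\in X$, some $\xi\in\mathbb R^d$ satisfies*
$$
|\xi|+e^{ct}\|e^{t\mathcal L}u-\xi\cdot\nabla F_0\|_\gamma\le C\|u\|_\gamma\qquad(t\ge0).
$$

We compare each spherical harmonic with the translation mode. This is a familiar idea from nondegeneracy proofs for ground states. Here $\mathcal L$ is not self-adjoint, and we use a maximum principle for a system. Put
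$$
\mathsf A=\partial_r^2+\Big(\frac{d-1}r-a\Big)\partial_r,\qquad H_\ell=-\partial_r^2-\frac{d-1}r\partial_r+\frac{\Lambda_\ell}{r^2}+k^2,\qquad\Lambda_\ell=\ell(\ell+d-2).
$$
Differentiating the Poisson equation gives
$$H_1E=aF_0.$$

For $\ell\ge1$, let $\mathfrak i_\ell$ and $\mathfrak k_\ell$ be the positive solutions of $H_\ell y=0$ that vanish at $0$ and at $\infty$ respectively. They are modified Bessel functions times $r^{1-d/2}$, or the powers $r^\ell$ and $r^{2-d-\ell}$ if $k=0$. By Lemma 4.2, we have $\mathfrak i_1\asymp E$ on $(0,1]$. On $[1,\infty)$, we have $\mathfrak k_1\asymp E$ and $\mathfrak k_\ell\le C_\ell E$.

**Lemma 7.2.** *Let $U,\Sigma$ be real continuous functions on $(0,\infty)$, with $\Sigma$ bounded. Suppose that $F_0U(|x|)$ belongs to $L^1(\mathbb R^d)$ and to $L^p_{\rm loc}(\mathbb R^d)$ for all $p<\infty$. Suppose that for some $\Lambda>0$, in distributions,*
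$$
\mathsf AU\ge\frac\Lambda{r^2}(U-\Sigma),\qquad H_1(E\Sigma)\le aF_0U .
$$
*Then $U$ and $\Sigma$ are equal to the same constant.*

*Proof.* Let $N=\sup\Sigma$ and $W=(U-N)_+$. Then $\mathsf AW\ge\Lambda r^{-2}W$. Put
$$\mathsf m=r^{d-1}e^{-ar},\qquad y=\int_1^r\frac{dr'}{\mathsf m(r')}.$$
The variable $y$ ranges over $\mathbb R$, and $\mathsf A=\mathsf m^{-2}\partial_y^2$. So $W$ is convex in $y$. If it is not constant, it grows at least linearly at one end. Each case is impossible:

* As $r\to\infty$, we would get $W\ge c/\mathsf m$, contradicting $\int W\mathsf m\,dr<\infty$.
* As $r\to0$ with $d\ge3$, we would get $W\ge cr^{2-d}$, contradicting the $L^p$ assumption.
* As $r\to0$ with $d=2$, we have $W_{yy}\ge cW$. Then $W$ would grow exponentially in $|y|\ge\log(1/r)$, again contradicting the $L^p$ assumption.

So $W$ is constant, and its differential inequality forces $W=0$. Thus $U\le N$.

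The function $Y=E(N-\Sigma)\ge0$ satisfies $H_1Y\ge aF_0(N-U)\ge0$. If $Y\not\equiv0$, the strong maximum principle gives $Y(1)>0$. Comparison with $\mathfrak i_1$ on $(0,1]$ and with $\mathfrak k_1$ on $[1,\infty)$ then gives $Y\ge cE$. This contradicts $N=\sup\Sigma$. Hence $Y\equiv0$, and so $\Sigma\equiv N\equiv U$. $\square$

*Proof of Proposition 7.1.*

*Reduction to eigenvalues.* Let $\|u_n\|_\gamma\le1$ and $h_n=e^{t\mathcal L}u_n$. Then $h_n$ solves (3.1) with $\varepsilon=0$ and source $b_*h_n+v\cdot Jh_n/\langle v_1^2\rangle$. Steps 1 and 3 of Proposition 6.1 apply, with $g_n'=0$. They show that the image of the unit ball under $e^{t\mathcal L}$ has measure of noncompactness at most $Ce^{-ct}$.

By Nussbaum's formula [12], the essential spectral radius of $e^{\mathcal L}$ is less than $1$. By [6, §V.3], the spectrum of $\mathcal L$ in $\operatorname{Re}z\ge0$ then consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace.

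It remains to show that the only possible such eigenvalue is $0$, that its eigenfunctions have the form $\xi\cdot\nabla F_0$, and that it has no Jordan block.

*Regularity.* Suppose that $u$ belongs to the complexification of $X$ and that $(\mathcal L-z)u$ is bounded. Then $\Delta u\in L^1+\nabla\cdot L^1$, so $u\in L^p_{\rm loc}$ for some $p>1$.

If $u\in L^p_{\rm loc}$ with $1<p<d$, then $\nabla G_k*u\in W^{1,p}_{\rm loc}$. Hardy's inequality gives $Ju\in L^p_{\rm loc}$, and elliptic regularity gives $u\in W^{1,p}_{\rm loc}$. Iterating with the Sobolev embedding, we find that $u\in L^p_{\rm loc}$ for all $p<\infty$. In particular, $\nabla G_k*u$ is locally bounded.

*Separation of variables.* Let $aF_0U$ and $E\Sigma$ be the coefficients of $u$ and $G_k*u$ along a spherical harmonic of degree $\ell\ge1$. Since $Ju$ is tangential, the corresponding coefficient of $\mathcal Lu$ is
$$
Da\,F_0\Big[\mathsf AU-\frac{\Lambda_\ell}{r^2}(U-\Sigma)\Big],\qquad\text{and}\qquad H_\ell(E\Sigma)=aF_0U . \tag{7.1}
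$$
The function $\Sigma$ is bounded. Near $0$, this follows from $\ell\geq1$ and the local bound on $\nabla G_k*u$. At infinity, the Green function of $H_\ell$ gives
$$|E\Sigma|(r)\le C\,\mathfrak k_\ell(r)\int_0^\infty\mathfrak i_\ell\,F_0|U|\,s^{d-1}ds,$$
and the integral is finite because $\gamma>k$.

*Eigenfunctions, $\ell\ge1$.* Let $\mathcal Lu=zu$ with $\operatorname{Re}z\ge0$. By (7.1), $U$ and $\Sigma$ are smooth on $(0,\infty)$. Kato's inequality gives
$$
\mathsf A|U|\ge\frac{\Lambda_\ell}{r^2}(|U|-|\Sigma|),\qquad H_1(E|\Sigma|)\le aF_0|U|-\frac{\Lambda_\ell-\Lambda_1}{r^2}E|\Sigma| .
$$
By Lemma 7.2, $|U|=|\Sigma|=N$ is constant. If $N>0$, the second inequality forces $\ell=1$. Moreover,
$$
0=\tfrac12\mathsf A|U|^2=|U'|^2+\frac{\operatorname{Re}z}{D}N^2+\frac{\Lambda_1}{r^2}\big(N^2-\operatorname{Re}\bar U\Sigma\big).
$$
All three terms are nonnegative. So $U=\Sigma$ is constant, and $z=0$. This is a translation mode.

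*Eigenfunctions, $\ell=0$.* Write the radial component of $u$ as $F_0U$. The term $Ju$ drops out when tested against radial functions, and we get
$$\mathsf mU'=\frac zD\int_0^r\mathsf mU.$$
By Kato's inequality, $|U|$ is convex in $y$. Its slope tends to $0$ at $-\infty$, and it cannot grow linearly at $+\infty$. So $|U|$ is constant. Then $0=\frac12\mathsf A|U|^2\ge|U'|^2$, so $U$ is constant. Since $u$ has mass zero, $U=0$.

*No Jordan block.* Suppose that $\mathcal Lu=\xi\cdot\nabla F_0$ with $\xi\ne0$. We may take $u$ and $\xi$ real. The component along the harmonic $-\xi\cdot\hat x$ satisfies
$$
\mathsf AU-\frac{\Lambda_1}{r^2}(U-\Sigma)=\frac1D,\qquad H_1(E\Sigma)=aF_0U .
$$
By Lemma 7.2, $U=\Sigma$ is constant. This contradicts the first equation. $\square$

## 8. Proof of Theorem 2

Part 1 was proved in Section 4. For part 2, fix $k_*\in[0,k_0]$.

**Claim.** *There are $T,C_1,\eta>0$ with the following property. Let $\varepsilon<\eta$, and let $k\in[0,k_0]$ satisfy $|k-k_*|<\eta$. If $f$ is a solution of mass one with $\delta:=\|f(0)-F_\varepsilon\|_\gamma<\eta$, then*
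$$
\|f(T)-F_\varepsilon^\zeta\|_\gamma\le\delta/4\qquad\text{for some }|\zeta|\le C_1\delta .
$$

The case $\delta=0$ follows from (6.1). Consider any sequence as in Proposition 6.1, with $k_n\to k_*$. By Propositions 6.1 and 7.1 and Lemma 4.1(c), there are a subsequence and a vector $\xi$ with $|\xi|\le C_1$ such that
$$
\limsup_n\ \delta_n^{-1}\big\|f_n(t)-F_{\varepsilon_n}^{\delta_n\xi}\big\|_\gamma\le C_2e^{-ct}\qquad(t\ge1).
$$
The constants $C_1,C_2,c$ do not depend on the sequence. Choose $T\geq1$ with $C_2e^{-cT}<1/4$. If the claim failed for every $\eta=1/n$, the counterexamples would contradict this estimate. The claim is proved.

*Iteration.* Decrease $\eta$ so that $e^{\gamma C_1\eta}\le2$ and $2C_1\eta\le1$. The equation is translation-invariant, and a translation by $\zeta$ changes the norm by a factor of at most $e^{\gamma|\zeta|}$. Applying the claim repeatedly gives vectors $\xi_j$, with $\xi_0=0$, such that
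$$
\|f(jT)^{-\xi_j}-F_\varepsilon\|_\gamma\le2^{-j}\delta,\qquad|\xi_{j+1}-\xi_j|\le C_12^{-j}\delta .
$$
Let $\xi=\lim\xi_j$. We use (6.1) on each interval $[jT,(j+1)T]$, and Lemma 4.1(c) to replace $\xi_j$ by $\xi$. This gives
$$
|\xi|+2^{t/T}\|f(t)-F_\varepsilon^\xi\|_\gamma\le C\delta .
$$
Finitely many of the intervals $|k-k_*|<\eta$ cover $[0,k_0]$. So there is $\eta_0>0$ such that the estimate of Theorem 2 holds, uniformly in $k$, whenever $\varepsilon<\eta_0$ and $\|f(0)-F_\varepsilon\|_\gamma<\eta_0$.

*The initial layer.* Now assume only that $\|\langle f(0)\rangle-F_0\|_\gamma\le\delta_0\le1$. Since $f(0)\ge0$, we have $\|f(0)\|_\gamma=\|\langle f(0)\rangle\|_\gamma\le C$. By (6.1) and Lemma 5.1, $f-F_\varepsilon$ and its source are bounded in $\|\cdot\|_\gamma$ on $[0,1]$. Formula (3.1) at time $t=\varepsilon$, together with Lemma 3.1(a) and (c), gives
$$
\|f(\varepsilon)-F_\varepsilon\|_\gamma\le C\|\Pi(f(0)-F_\varepsilon)\|_\gamma+C\sqrt\varepsilon\le C\delta_0+C\|F_\varepsilon-F_0\|_\gamma+C\sqrt\varepsilon .
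$$
By Lemma 4.1(b), the right-hand side is less than $\eta_0$ when $\delta_0$ and $\varepsilon_0$ are small. We apply the preceding estimate from time $\varepsilon$ onwards, and (6.1) on $[0,\varepsilon]$. This proves Theorem 2. $\square$
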